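# Limit laws, log-concavity and maxima of stationary Gaussian sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which laws can be limits of the normalized maximum of a stationary Gaussian sequence. With no assumption on the correlations, we prove that every limit has a log-concave density, and that the Gumbel law is the only classical extreme value type that occurs. When the correlations are $O(1/\log n)$, we determine all the limits. We also prove that the maximum of any stationary Gaussian field over a box has exponential tails on the scale of its own standard deviation.

**Résumé.** Nous montrons que toute loi limite du maximum normalisé d'une suite gaussienne stationnaire est log-concave, et que la loi de Gumbel est le seul type extrême classique possible. Nous déterminons toutes les lois limites lorsque les corrélations sont en $O(1/\log n)$.

*AMS subject classifications.* 60G70; 60G15; 60G10

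*Keywords:* Extreme values; Long-range dependence; Log-concavity; Gaussian processes

## 1. Introduction

Stationary Gaussian sequences are the standard model for understanding how dependence affects extreme values. A general account is given in [9].

Let $X=\{X_t\}_{t\in\mathbb Z}$ be such a sequence, with correlation function $r$, and let $M_n=\max(X_1,\dots,X_n)$. We call *limit law of $X$* the law of a non-degenerate variable $\xi$ such that, for some $a_n>0$ and $b_n$,
$$\frac{M_n-b_n}{a_n}\Rightarrow \xi\qquad\text{as } n\to\infty. \tag{1}$$
The classical examples are due to Berman [1] and to Mittal and Ylvisaker [11]. Below, $u_n$ is defined by $n\mathbb P(X_0>u_n)=1$, $G$ is a standard Gumbel variable and $\zeta$ is an independent standard normal variable.

**Theorem 1 ([1, 11]).**

- *If $r(n)\log n\to\gamma\in[0,\infty)$, then $u_n(M_n-u_n)\Rightarrow G+\sqrt{2\gamma}\,\zeta-\gamma$.*
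- *If $r$ is convex on $\mathbb N$ and tends to $0$, and $r(n)\log n$ eventually increases to $\infty$, then $(M_n-b_n)/\sqrt{r(n)}\Rightarrow\zeta$ for some $b_n$.*

This list is not complete: Mittal and Ylvisaker also exhibited other limits, for correlations that decay irregularly. Their work thus raises the question of which limit laws are possible. Later papers, notably those of Ho and McCormick [8] and of Li and Muirhead [10], weakened the regularity needed for a normal limit. All these results start from a prescribed shape of $r$. The extremal types theorem for dependent sequences [9, Chapter 3] does not help, since it requires a mixing condition at high levels. To our knowledge, it was not even known whether a Fréchet law can appear in (1).

The aim of this paper is to give a types theorem for Gaussian sequences. We obtain the following results.

- For arbitrary $r$, every limit law has a log-concave density, and (1) holds in total variation and for all moments.
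- Among the three classical types, only the Gumbel type occurs. This is also true for fields on $\mathbb Z^d$.
- For the class of correlations $r(n)=O(1/\log n)$, the limit laws are, up to type, exactly those of
$$G+\log\Big(\lim_{N\to\infty}\frac1N\sum_{t=1}^N e^{Y_t}\Big),$$
where $Y$ is a stationary Gaussian sequence independent of $G$.

For stronger correlations we obtain necessary conditions, but not an explicit list. We show that such a list would have to contain the law of the maximum of every periodic stationary Gaussian sequence.

One step of the proof is a concentration inequality on the scale of the standard deviation of the maximum. Building on Chatterjee's variance bounds [4], Tanguy [14] obtained exponential tails under monotonicity assumptions on $r$. For arbitrary convex functions of a Gaussian vector, the lower tail is controlled by the variance [12], but no universal exponential bound of this kind holds for the upper tail; see the examples in [15]. We show that stationarity alone gives such a bound.

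Our main tool is Prékopa's theorem. It has recently been combined with a transitive symmetry in the study of spin glasses [5, Section 5], and applied to Gaussian minima in [7]. An interval of $\mathbb Z$ has no transitive group of translations, and we get around this by penalizing with a randomly centered parabola.

Section 2 collects the convexity facts that we need. Log-concavity and concentration are proved in Section 3, and their consequences are drawn in Section 4. Section 5 contains the classification for $r(n)=O(1/\log n)$, and Section 6 gives examples. Two technical lemmas are proved in the Appendix.

*Notation*

- Gaussian sequences and fields are centered. Those denoted by $X$ have unit variance.
- $\Phi$ is the standard normal distribution function, $\bar\Phi=1-\Phi$, and $\Rightarrow$ denotes convergence in law.
- Two laws have the same type if one is an increasing affine image of the other.
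- $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $\|\theta\|$ is the distance from $\theta\in\mathbb T$ to $0$.

## 2. Some preliminaries on log-concave laws

A law on $\mathbb R$ is *log-concave* if it is a Dirac mass or has a log-concave density. We use four known facts.

- **(F1)** Let $\gamma$ be a Gaussian measure on $\mathbb R^k$, possibly degenerate. Let $C\subset\mathbb R^k\times\mathbb R^l$ be a convex set with $0<(\gamma\otimes\mathrm{Leb})(C)<\infty$. Under the normalized restriction of $\gamma\otimes \mathrm{Leb}$ to $C$, every linear form has a log-concave law [13].
- **(F2)** A weak limit of log-concave laws is log-concave [2, 3].
- **(F3)** If $W$ is log-concave and $\mathbb P(|W-w|\le\rho)\ge3/4$, then $\mathbb P(|W-w|>y\rho)\le e^{-y/2}$ for $y\ge1$. This follows from Borell's lemma [2].
- **(F4)** If $M$ is the maximum of a Gaussian vector, then $x\mapsto\Phi^{-1}(\mathbb P(M\le x))$ is concave. This follows from Ehrhard's inequality [6].

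The next lemma is a standard consequence of (F4) and does not use stationarity.

**Lemma 1.** *Let $\xi_k$ be increasing affine images of maxima of Gaussian vectors with unit variances. Assume that $\xi_k\Rightarrow\xi$, where $\xi$ is non-degenerate. Then $\mathbb P(\xi>x)>0$ for every $x$. If $\xi$ has no atom, the convergence holds in total variation.*

**Proof.** Let $F_k$ and $F$ be the distribution functions, and let $g_k=\Phi^{-1}\circ F_k$. Choose continuity points $x_0<x_1$ of $F$ with $0<F(x_0)\le F(x_1)<1$. On $[x_1,\infty)$, the concave function $g_k$ lies below the line through its values at $x_0$ and $x_1$. Hence $F<1$ everywhere.

In the interior of $\{F>0\}$, the functions $g_k$ therefore converge to a finite concave function, and their derivatives converge almost everywhere. So the densities $F_k'$ converge to $F'$ almost everywhere on this set. If $\xi$ has no atom, then $\int F'=1$ and Scheffé's lemma applies. $\square$

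## 3. The main result

**Theorem 2.** *Every limit law of a stationary Gaussian sequence has a log-concave density.*

We first construct a log-concave substitute for the maximum and deduce the concentration inequality from it.

### 3.1. A penalized maximum

**Lemma 2.** *Let $X$ be a stationary Gaussian field on $\mathbb Z^d$, let $Q$ be a positive definite quadratic form on $\mathbb R^d$, and let $U$ be uniform on $[0,1)^d$ and independent of $X$. Almost surely, $t\mapsto X_t-Q(t-U)$ has a unique maximizer $\tau\in\mathbb Z^d$. The law of $W=X_\tau$ is log-concave.*

**Proof.** A maximizer exists because $X_t=O(\sqrt{\log|t|})$ almost surely. It is unique because, for $t\ne t'$, the difference $Q(t-U)-Q(t'-U)$ is a non-constant affine function of $U$.

Let $B$ be a Borel set. We decompose according to the value $t$ of $\tau$, translate the field by $t$, and put $s=U-t$. The cubes $[0,1)^d-t$ tile $\mathbb R^d$, so
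$$\mathbb P(W\in B)=\int_{\mathbb R^d}\mathbb P\big(X_0\in B,\ X_j-X_0\le Q(j-s)-Q(s)\ \text{ for all } j\big)\,\mathrm ds. \tag{2}$$
The function $s\mapsto Q(j-s)-Q(s)$ is affine. Hence the constraints with $|j|_\infty\le\ell$ define a convex set $C_\ell$ in the variables $((X_j)_{|j|_\infty\le \ell},s)$.

The constraints with $|j|_\infty=1$ bound $|s|$ by a constant times $1+\max_{|j|_\infty= 1}|X_j-X_0|$. Thus $C_1$ has finite measure. By (2), the measures of the $C_\ell$ decrease to $1$, and the law of $X_0$ under the normalized measure on $C_\ell$ converges to the law of $W$. We conclude by (F1) and (F2). $\square$

**Theorem 3.** *For each $d$ there are constants $C>0$ and $c\in(0,1/2)$ with the following property. Let $M$ be the maximum of a stationary Gaussian field on $\mathbb Z^d$ over a box, and let $\sigma^2=\operatorname{Var}M$. Then*
$$\mathbb P(|M-\mathbb EM|>y\sigma)\le Ce^{-cy},\qquad y\ge0. \tag{3}$$
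*Moreover, every interval $I$ with $\mathbb P(M\in I)\ge1-c$ has length at least $\sigma/C$.*

**Proof.** Write the box as $\Lambda=\prod_i\{0,\dots,n_i-1\}$. Its translates $\Lambda_k=\Lambda+(k_1n_1,\dots,k_dn_d)$, $k\in\mathbb Z^d$, tile $\mathbb Z^d$. The law of $M$ has no atom, so we may choose $x_0$ with $\mathbb P(M\le x_0)=1/8$. We set
$$T(y)=\mathbb P(M>x_0+y),\qquad w_k=\max\{1,(|k|_\infty-1)^2-d\}.$$
The function $\delta\mapsto\sum_kT(\delta w_k)$ is continuous on $(0,\infty)$. It tends to $0$ at infinity and exceeds $1/8$ near $0$. We fix $\delta>0$ such that
$$\sum_{k\in\mathbb Z^d}T(\delta w_k)=\frac18. \tag{4}$$

We apply Lemma 2 with $Q(x)=\delta\sum_i(x_i/n_i)^2$. We have $Q(t-U)\le d\delta$ on $\Lambda$, and $Q(t-U)\ge\delta(|k|_\infty-1)^2$ on $\Lambda_k$ for $k\neq0$. In particular,
$$W\ge W-Q(\tau-U)\ge M-d\delta. \tag{5}$$

Suppose that $M>x_0$. Then $W>x_0-d\delta$. If in addition $W>x_0+\delta$ and $\tau\in\Lambda_k$, then (5) gives $\max_{\Lambda_k}X\ge W>x_0+\delta w_k$. By stationarity and (4),
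$$\mathbb P(x_0-d\delta\le W\le x_0+\delta)\ge1-\frac18-\frac18=\frac34.$$
Since $W$ is log-concave, (F3) and (5) yield
$$T(y\delta)\le e^{1-y/(2d)},\qquad y\ge0. \tag{6}$$

For the lower tail, let $g(x)=\Phi^{-1}(\mathbb P(M\le x))$ and $z=\Phi^{-1}(7/8)>1$. We have $g(x_0)=-z$, and $g(x_0+\delta)\ge z$ by (4). By (F4), $g(x_0-y\delta)\le-2y$ for $y\ge0$. Together with (6), this gives
$$\mathbb P(|M-x_0|>y\delta)\le4e^{-y/(2d)}. \tag{7}$$
Thus $\sigma$ and $|\mathbb EM-x_0|$ are at most $C\delta$.

It remains to bound $\delta$ from above. Choose $\ell=\ell(d)$ such that $\sum_{|k|_\infty>\ell}e^{1-w_k/(2d)}\le1/16$. Since $w_k\ge1$, (4) and (6) imply
$$T(\delta)\ge p:=\frac1{16(2\ell+1)^d}.$$
So both $(-\infty,x_0]$ and $(x_0+\delta,\infty)$ have probability at least $p$. It follows that $\sigma\ge p\delta$, which turns (7) into (3). It also follows that an interval of probability greater than $1-p$ has length at least $\delta\ge\sigma/C$. $\square$

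**Corollary 1.** *Let $M^{(k)}$ be maxima of stationary Gaussian fields on $\mathbb Z^d$ over boxes, where both the field and the box may depend on $k$. If $\xi_k=(M^{(k)}-b_k)/a_k$ is tight, then $\sup_k\mathbb Ee^{\varepsilon|\xi_k|}<\infty$ for some $\varepsilon>0$.*

**Proof.** Choose $L$ such that $\mathbb P(|\xi_k|\le L)\ge1-c$ for all $k$. The last assertion of Theorem 3 shows that $\operatorname{Var}\xi_k$ is bounded. By Chebyshev's inequality, $\mathbb E\xi_k$ is then bounded too. We conclude by (3). $\square$

### 3.2. Proof of Theorem 2

Assume (1). By Corollary 1, $\xi$ has an exponential moment and all moments converge. After an affine change of $\xi$, we may therefore take $b_n=\mathbb EM_n$ and $a_n^2=\operatorname{Var}M_n$. By Lemma 1, $\xi$ is unbounded above.

*Step 1: a second log-concave law.* By stationarity,
$$q_n(x):=\mathbb P(M_{n+1}>x)-\mathbb P(M_n>x)=\mathbb P\big(\max(X_{-n},\dots,X_{-1})\le x<X_0\big). \tag{8}$$
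Hence $q_n(x)$ is non-increasing in $n$, and so is
$$e_n:=\int_{\mathbb R} q_n(x)\,\mathrm dx=b_{n+1}-b_n.$$
The last event in (8) is convex in $(X,x)$. By (F1), $q_n/e_n$ is the density of a log-concave law whenever $e_n>0$.

*Step 2: slow variation.* Let $L$ be an integer, and let $n'=n'(n)$ satisfy $n\le n'\le Ln$. We claim that
$$a_{n'}/a_n\to1,\qquad b_{n'}-b_n=O(a_n). \tag{9}$$
We have $\mathbb P(M_n>x)\le\mathbb P(M_{n'}>x)\le L\,\mathbb P(M_n>x)$. Thus $(M_{n'}-b_n)/a_n$ is tight, and by Corollary 1 the pair $(a_{n'}/a_n,(b_{n'}-b_n)/a_n)$ is bounded. Any limit point $(\alpha,\beta)$ satisfies $\alpha,\beta\ge0$ and
$$\mathbb P(\xi>x)\le\mathbb P(\alpha\xi+\beta>x)\le L\,\mathbb P(\xi>x)\qquad\text{for all }x.$$
If $\alpha<1$, iterating the first inequality gives $\mathbb P(\xi>x)=0$ for $x>\beta/(1-\alpha)$. This is impossible because $\xi$ is unbounded above. If $\alpha>1$, iterating the second gives $\mathbb P(\xi>\alpha^j)\ge L^{-j}\mathbb P(\xi>1)$ for all $j$. This contradicts the exponential moment. Hence $\alpha=1$, and (9) is proved.

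We now distinguish two cases, according to the value of $\kappa=\liminf_n ne_n/a_n$.

*Step 3: the case $\kappa=0$.* We work along a subsequence on which $ne_n=o(a_n)$. Fix $\varepsilon>0$ and apply Lemma 2 with $Q(x)=\varepsilon a_nx^2/n^2$. Let $B_k=\{kn+1,\dots,(k+1)n\}$. As in (5), we have $W\ge M_n-\varepsilon a_n$. Moreover, if $\tau\in B_k$ with $k\ne0$, then
$$\max_{B_k}X\ge M_n-\varepsilon a_n+\varepsilon a_n(|k|-1)^2.$$

Let $\ell$ be so large that $\varepsilon(|k|-1)^2-\varepsilon-\ell\ge\varepsilon k^2/2$ whenever $|k|>\ell$, and put $D=\bigcup_{|k|\le\ell}B_k$. Splitting according to whether $M_n\le b_n-\ell a_n$, and using Chebyshev's inequality, we get
$$\mathbb P(\tau\notin D)\le\frac1{\ell^2}+\sum_{|k|>\ell}\frac4{\varepsilon^2k^4}.$$
This bound does not depend on $n$ and tends to $0$ as $\ell\to\infty$.

If $\tau\in D$, then $W\le\max_DX$. The variable $\max_DX-M_n$ is non-negative, and its mean is
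$$b_{(2\ell+1)n}-b_n\le2\ell ne_n=o(a_n).$$
Letting $n\to\infty$ and then $\ell\to\infty$, we obtain $\mathbb P(|W-M_n|>\varepsilon a_n)\to0$. If we now let $\varepsilon=\varepsilon_n$ tend to $0$ slowly enough, the log-concave variables $(W-b_n)/a_n$ converge in law to $\xi$. By (F2), $\xi$ is log-concave.

*Step 4: the case $\kappa>0$.* Define $\beta_n$ on $[1,\infty)$ by $\beta_n(k/n)=(b_k-b_n)/a_n$ and linear interpolation. These functions are concave by Step 1 and locally uniformly bounded by (9). Along a subsequence, they converge locally uniformly on $(1,\infty)$ to a concave function $\beta$.

Since $b_{3n}-b_{2n}\ge ne_{3n}$, we have $\beta(3)-\beta(2)\ge\kappa/3$. So there is a point $\lambda_0\in(2,3)$ at which $\beta$ is differentiable and $\beta'(\lambda_0)>0$.

Let $\psi\ge0$ be continuous with compact support, and let $\Psi$ be a primitive of $\psi$. Define $h_n$ by
$$h_n(k/n)=\mathbb E\,\Psi\big((M_k-b_n)/a_n\big)$$
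and linear interpolation. Its slope on $[k/n,(k+1)/n]$ is $n\int\psi(x)q_k(b_n+a_nx)\,\mathrm dx$, so $h_n$ is concave. By (1) and (9),
$$h_n(\lambda)\to\mathbb E\,\Psi(\xi+\beta(\lambda)),\qquad\lambda>1.$$

One-sided derivatives of convergent concave functions converge at every point where the limit is differentiable. We apply this at $\lambda_0$ to $h_n$ and to $\beta_n$. With $k=\lfloor\lambda_0n\rfloor$, we find
$$n\int\psi(x)q_k(b_n+a_nx)\,\mathrm dx\to\beta'(\lambda_0)\,\mathbb E\psi(\xi+\beta(\lambda_0)),\qquad \frac{ne_k}{a_n}\to\beta'(\lambda_0).$$
Taking the ratio, we see that the log-concave laws with densities $(a_n/e_k)\,q_k(b_n+a_nx)$ converge vaguely to the law of $\xi+\beta(\lambda_0)$. The limit is a probability measure, so the convergence is weak. By (F2), $\xi$ is log-concave.

In both cases $\xi$ is log-concave and non-degenerate, so it has a log-concave density. $\square$

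## 4. Properties of the limit laws

We first decide which of the classical types can occur.

**Proposition 1.** *In the setting of Corollary 1, no Fréchet law and no extreme value law of Weibull type can be the limit of $\xi_k$. Thus, in every dimension, the Gumbel type is the only max-stable type that occurs for maxima of stationary Gaussian fields over boxes.*

**Proof.** A non-degenerate limit has an exponential moment by Corollary 1, which excludes the Fréchet laws. It is unbounded above by Lemma 1, which excludes the Weibull type. The Gumbel law occurs for independent variables. $\square$

Next, convergence in law improves automatically.

**Proposition 2.** *If (1) holds with a non-degenerate limit, then it holds in total variation, and all moments converge. One may take $b_n=\mathbb EM_n$ and $a_n^2=\operatorname{Var}M_n$, up to an affine change of $\xi$. The sequence $a_n$ is slowly varying.*

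**Proof.** By Theorem 2, $\xi$ has no atom, so Lemma 1 gives convergence in total variation. The other assertions follow from Corollary 1 and (9). $\square$

## 5. A representation of the limit laws

In this section we consider correlations satisfying the following condition.

- **Assumption (A)** There is $A>0$ such that $|r(t)|\le A/\log t$ for all $t\ge2$.

No sign, monotonicity or regularity is imposed on $r$.

### 5.1. A family of laws

Let $Y$ be a stationary Gaussian sequence with covariance $K$, independent of $G$. By the ergodic theorem, the limit
$$Z(Y)=\lim_{N\to\infty}\frac1N\sum_{t=1}^Ne^{Y_t-K(0)/2}$$
exists almost surely and in $L^1$. It is positive, being a conditional expectation of a positive variable. The distribution function of $G+\log Z(Y)$ is
$$H_Y(x)=\mathbb E\exp(-e^{-x}Z(Y)).$$

**Proposition 3.** *For every such $Y$, there is a stationary Gaussian sequence $X$ satisfying Assumption (A) for which $u_n(M_n-u_n)\Rightarrow G+\log Z(Y)$.*

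**Proof.** Let $\rho(t)=1/(2\log(|t|+t_0))$, where $t_0>1$ is such that $K(0)\rho(0)\le1$. By Pólya's criterion, $\rho$ is positive definite. Hence $r(0)=1$ and $r(t)=K(t)\rho(t)$ for $t\ne0$ define a correlation function, and it satisfies Assumption (A). Since $u_n^2\sim2\log n$,
$$\frac1n\sum_{t=1}^n|u_n^2r(t)-K(t)|\le\frac{K(0)}n\sum_{t=1}^n|u_n^2\rho(t)-1|\to0.$$
Lemma 3 of the Appendix gives the result. $\square$

### 5.2. Representation theorem

**Theorem 4.** *Let $X$ satisfy Assumption (A). There is a stationary Gaussian sequence $Y$ with purely atomic spectral measure such that, along a subsequence,*
$$u_n(M_n-u_n)\Rightarrow G+\log Z(Y).$$
*Consequently, the limit laws of the sequences satisfying Assumption (A) are exactly the laws having the type of some $H_Y$.*

**Proof.** The last assertion follows from the first, from Khinchin's convergence of types theorem and from Proposition 3. To prove the first, we construct $Y$ from the places where the spectral measure of $X$ concentrates at resolution $1/n$.

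*Step 1: the frequencies.* Let $\mu$ be the spectral measure of $X$ and let $\nu_n=u_n^2\mu$, so that $\widehat\nu_n(t)=u_n^2r(t)$. Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. Let $\mathbb A$ be the quotient of the group $\mathbb T^{\mathbb N}$ by the subgroup
$$\{(\theta_n):\ \textstyle\lim_{\mathcal U}n\|\theta_n\|<\infty\}.$$
For $\alpha\in\mathbb A$ with representative $(\theta^\alpha_n)$, we put
$$I_n(\alpha,R)=\{\theta:\|\theta-\theta_n^\alpha\|\le R/n\},\qquad m_R(\alpha)=\lim_{\mathcal U}\nu_n(I_n(\alpha,R)),\qquad m(\alpha)=\sup_Rm_R(\alpha).$$
The number $m(\alpha)$ does not depend on the representative, and $m(-\alpha)=m(\alpha)$. By Lemma 4(a) of the Appendix,
$$\sum_{\alpha\in\mathbb A}m(\alpha)\le B:=4A.$$
In particular, $D=\{\alpha:m(\alpha)>0\}$ is countable.

The group $\mathbb A$ is divisible. Suppose that $j\alpha=0$ for some $j\ge1$. Then, along $\mathcal U$, $\theta^\alpha_n$ is within $O(1/n)$ of a fixed multiple of $2\pi/j$. So the torsion subgroup of $\mathbb A$ is isomorphic to $\mathbb Q/\mathbb Z$, and $\mathbb A$ is the direct sum of $\mathbb Q/\mathbb Z$ and a vector space over $\mathbb Q$. The group $\mathbb T$ has the same form, with a vector space of infinite dimension. Therefore the countable group generated by $D$ admits an injective homomorphism $\iota$ into $\mathbb T$.

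*Step 2: the sequence $Y$.* We choose the representatives so that $\theta_n^{-\alpha}=-\theta_n^\alpha$. When $\alpha=-\alpha$, we take the constant sequence $0$ or $\pi$. Let $\zeta_\alpha$, $\alpha\in D$, be standard complex normal variables with $\zeta_{-\alpha}=\overline{\zeta_\alpha}$, and independent otherwise. When $\alpha=-\alpha$, we take $\zeta_\alpha$ real standard normal instead. For symmetric $S\subset D$, define
$$Y^S_t=\sum_{\alpha\in S}\sqrt{m(\alpha)}\,\zeta_\alpha e^{\mathrm it\iota(\alpha)},\qquad Y^{S,n}_t=\sum_{\alpha\in S}\sqrt{m(\alpha)}\,\zeta_\alpha e^{\mathrm it\theta_n^\alpha}.$$
These are real stationary Gaussian sequences, with variance $v_S=\sum_{\alpha\in S} m(\alpha)\le B$. The covariance of $Y^{S,n}$ is $K^S_n(t)=\sum_{\alpha\in S}m(\alpha)e^{\mathrm it\theta_n^\alpha}$. We set $Y=Y^D$. By stationarity,
$$\mathbb E|Z(Y^S)-Z(Y)|\le\mathbb E\big|e^{Y_0^S-v_S/2}-e^{Y_0-v_D/2}\big|\to0\qquad\text{as }S\uparrow D. \tag{10}$$

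From now on $S$ is finite. We observe $X$ on the shorter window of length $N=\lfloor n/L\rfloor$, where $L\ge1$ is a large constant.

*Step 3: approximation of the covariance.* Let $\varepsilon>0$, and let $\eta\le\varepsilon$ be given by Lemma 4(b). Take $S$ so large that $m(\alpha)\le\eta$ outside $S$. Then take $R$ such that $\sum_{\alpha\in S}(m(\alpha)-m_R(\alpha))\le\eta$.

The arcs $I_n(\alpha,R)$, $\alpha\in S$, are disjoint for $\mathcal U$-almost all $n$. Let $\nu'_n$ be the restriction of $\nu_n$ to the complement of their union. On $I_n(\alpha,R)$ we have $|e^{\mathrm it\theta}-e^{\mathrm it\theta_n^\alpha}|\le R/L$ for $1\le t\le N$. Hence
$$\lim_{\mathcal U}\max_{1\le t\le N}\big|\widehat\nu_n(t)-\widehat{\nu'_n}(t)-K_n^S(t)\big|\le\eta+\frac{BR}L.$$

Let $J_n$ be any arcs of length $2\pi/N$, and let $\alpha$ be the class of the sequence of their centers. If $\alpha\notin S$, then $\lim_{\mathcal U}\nu_n'(J_n)\le m(\alpha)\le\eta$. If $\alpha\in S$, then $\lim_{\mathcal U}\nu_n'(J_n)\le m(\alpha)-m_R(\alpha)\le\eta$. So Lemma 4(b) applies to $\nu_n'$.

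Finally, $u_N/u_n\to1$, and $N^{-1}\sum_{t\le N}u_N^2|r(t)|$ is bounded by Assumption (A). For $L\ge BR/\varepsilon$ we thus obtain
$$\lim_{\mathcal U}\frac1N\sum_{t=1}^N|u_N^2r(t)-K_n^S(t)|\le3\varepsilon. \tag{11}$$

*Step 4: approximation of the ergodic average.* Expanding the exponential gives
$$e^{Y_t^{S,n}}=\sum_{j\in\mathbb Z_+^S}c_j\exp\Big(\mathrm it\sum_\alpha j_\alpha\theta_n^\alpha\Big),\qquad c_j=\prod_{\alpha\in S}\frac{(\sqrt{m(\alpha)}\,\zeta_\alpha)^{j_\alpha}}{j_\alpha!},$$
and $\sum_j\mathbb E|c_j|<\infty$. Consider the average over $1\le t\le N$ of the exponential with index $j$.

If $\sum j_\alpha\alpha\ne0$ in $\mathbb A$, this average tends to $0$ along $\mathcal U$. If $\sum j_\alpha\alpha=0$, its limit along $\mathcal U$ is $1+O_j(1/L)$. Since $\iota$ is injective, the corresponding ergodic averages for $Y^S$ equal $0$ and $1$ in the same two cases. It follows that
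$$\lim_{L\to\infty}\lim_{\mathcal U}\,\mathbb E\Big|\frac1N\sum_{t=1}^Ne^{Y_t^{S,n}-v_S/2}-Z(Y^S)\Big|=0. \tag{12}$$

*Step 5: conclusion.* We apply Lemma 3 with sample size $N$ to the sequence $Y^{S,n}$. The constant in that lemma does not depend on $S$ or $L$. We choose $\varepsilon$ small, then $S$ large, then $L$ large, and use (10), (11) and (12).

Given finitely many points $x$ and any tolerance, we find arbitrarily large $N$ such that $\mathbb P(u_N(M_N-u_N)\le x)$ is within this tolerance of $H_Y(x)$ at all these points. A diagonal argument over rational $x$ produces the subsequence. $\square$

## 6. Examples

### 6.1. Oscillating correlations

The constant sequence $Y_t=\sqrt{2\gamma}\,\zeta$ gives the first case of Theorem 1. The sequence $Y_t=s(-1)^t\zeta$ gives the type of $G+\log\cosh(s\zeta)$.

Now let $Y_t=s(\zeta\cos\theta t+\zeta'\sin\theta t)$, where $\theta/\pi$ is irrational and $\zeta'$ is an independent copy of $\zeta$. We obtain the type of
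$$G+\log I_0\big(s\sqrt{\zeta^2+\zeta'^2}\big),$$
where $I_0$ is the modified Bessel function. By Theorem 2 and Proposition 3, these laws and all the other $H_Y$ are log-concave.

### 6.2. Periodic model

Without Assumption (A), the Gumbel term may disappear. We claim no novelty for the simplest cases of the next statement, since irregular correlations were already used in [11] to produce further limits. The proof uses the approximation of the maximum by a linear statistic, as in [8, 10].

**Proposition 4.** *Let $Y$ be a stationary Gaussian sequence with unit variance, period $p$ and covariance $K$. Let $\rho(t)=(\log(|t|+e))^{-1/2}$. Then the law of $\max(Y_1,\dots,Y_p)$ is a limit law of the sequence $X$ with correlation function $r=K\rho$.*

**Proof.** The function $\rho$ is positive definite by Pólya's criterion, so $X$ exists. For $1\le j\le p$, let $M^{(j)}$ and $\bar X^{(j)}$ be the maximum and the average of the variables $X_{j+pl}$, $0\le l<n$. Write $s_n=\rho(pn)$.

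Each of these subsequences has correlation function $l\mapsto\rho(pl)$. By Theorem 1 and Corollary 1, $\operatorname{Var}M^{(j)}\sim s_n$. Since $\rho$ is slowly varying,
$$\operatorname{Cov}(\bar X^{(i)},\bar X^{(j)})/s_n\to K(i-j).$$
By Gaussian integration by parts, $\operatorname{Cov}(M^{(j)},\bar X^{(j)})$ is a convex combination of the numbers $\operatorname{Cov}(X_{j+pl},\bar X^{(j)})$. It is therefore at least $s_n$, and so $\operatorname{Var}(M^{(j)}-\bar X^{(j)})=o(s_n)$.

The mean of $M^{(j)}$ does not depend on $j$. Hence
$$(M_{pn}-\mathbb EM^{(1)})/\sqrt{s_n}\Rightarrow\max(Y_1,\dots,Y_p).$$
Finally, $q_k\le1/k$, because the functions $q_k$ in (8) decrease in $k$ and have sum at most $1$. So the distribution functions of $M_{pn}$ and $M_{pn+i}$ differ by at most $1/n$ for $0\le i<p$. The convergence thus holds along all integers. $\square$

In particular, $\Phi^p$ and the law of $|\zeta|$ are limit laws of sequences whose correlations tend to $0$. The density in Theorem 2 may therefore be discontinuous and vanish on a half-line.

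## Appendix. Comparison and spectral lemmas

The first lemma follows the classical comparison method of [1, 11].

**Lemma 3.** *Let $X$ satisfy Assumption (A), and fix $x\in\mathbb R$ and $B>0$. There are a constant $C$ and a sequence $\varepsilon_n\to0$ such that, for every stationary Gaussian sequence $Y$ whose covariance satisfies $K(0)\le B$,*
$$\Big|\mathbb P\big(u_n(M_n-u_n)\le x\big)-\mathbb E\exp\Big(-\frac{e^{-x}}n\sum_{t=1}^ne^{Y_t-K(0)/2}\Big)\Big|\le\frac Cn\sum_{t=1}^n|u_n^2r(t)-K(t)|+\varepsilon_n.$$

**Proof.** We may assume that $n$ is large. Write $u=u_n$, $v=u+x/u$ and $\kappa=K(0)$. Let
$$X'_t=(1-\kappa/u^2)^{1/2}\zeta_t+Y_t/u,$$
where the $\zeta_t$ are independent standard normal variables, independent of $Y$. Let $M_n'$ be the corresponding maximum.

Put $w_t=\max(|r(t)|,|K(t)|/u^2)$. Since $r(t)\to0$, we have $\sup_{t\ge1}|r(t)|<1$. So $w_t\le w$ for all $t\ge1$ and a constant $w<1$. The normal comparison lemma [9, Theorem 4.2.1] gives
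$$|\mathbb P(M_n\le v)-\mathbb P(M_n'\le v)|\le Cn\sum_{t=1}^n|r(t)-K(t)/u^2|\,e^{-v^2/(1+w_t)}.$$
Fix $0<\gamma<(1-w)/(1+w)$. The terms with $t\le n^\gamma$ contribute at most $n^{1+\gamma-2/(1+w)+o(1)}$, which tends to $0$. For $t>n^\gamma$ we have $w_t\le C/u^2$, and so
$$e^{-v^2/(1+w_t)}\le Ce^{-u^2}\le Cu^2/n^2.$$
These terms give the sum in the statement.

Next, $\mathbb P(M'_n\le v\mid Y)=\prod_{t\le n}(1-p_t)$, where
$$p_t=\bar\Phi\Big(\frac{v-Y_t/u}{(1-\kappa/u^2)^{1/2}}\Big).$$
Write $Y_t=\sqrt\kappa\,\zeta$ and let $n\to\infty$, with $\kappa=\kappa_n\to\kappa_\infty\in[0,B]$. Then $np_t\to e^{-x+\sqrt{\kappa_\infty}\zeta-\kappa_\infty/2}$ almost surely. Also $\mathbb E[np_t]=n\bar\Phi(v)\to e^{-x}$, which is the mean of the limit. By Scheffé's lemma, the convergence holds in $L^1$. By compactness of $[0,B]$, it follows that
$$\mathbb E\big|np_t-e^{-x+Y_t-\kappa/2}\big|\to0\quad\text{and}\quad n\,\mathbb Ep_t^2\to0,$$
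uniformly in $\kappa\le B$. We conclude with the inequality $|\prod(1-p_t)-e^{-\sum p_t}|\le\sum p_t^2$. $\square$

**Lemma 4.** *Suppose that Assumption (A) holds, and use the notation of Step 1 in the proof of Theorem 4.*

(a) *We have $\sum_{\alpha\in\mathbb A}m(\alpha)\le B=4A$.*

(b) *For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $L\ge1$, $N=\lfloor n/L\rfloor$ and $0\le\nu_n'\le\nu_n$. If $\lim_{\mathcal U}\nu_n'(J_n)\le\eta$ for every sequence of arcs $J_n$ of length $2\pi/N$, then*
$$\lim_{\mathcal U}\frac1N\sum_{t=1}^N|\widehat{\nu_n'}(t)|\le\varepsilon.$$

**Proof.** Let $D_N(\theta)=\big(\frac{\sin(N\theta/2)}{N\sin(\theta/2)}\big)^2$ be the normalized Fejér kernel. It satisfies
$$0\le D_N(\theta)\le\min\{1,\pi^2/(N\|\theta\|)^2\},\qquad D_N(\theta)\ge1/2\ \text{ if }\|\theta\|\le1/N.$$
For a positive measure $\nu$ and an integer $p\ge1$, put
$$\Theta_{p,N}(\nu)=\frac1N\sum_{|t|<N}\Big(1-\frac{|t|}N\Big)|\widehat\nu(t)|^{2p}=\int D_N\Big(\sum_{j\le p}\theta_j-\sum_{j>p}\theta_j\Big)\,\nu^{\otimes2p}(\mathrm d\theta).$$
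The second expression shows that $\Theta_{p,N}(\nu)$ is non-decreasing in $\nu$.

We have $|\widehat\nu_n(t)|\le B+o(1)$ uniformly in $|t|\ge\sqrt n$, and $|\widehat\nu_n|\le u_n^2=O(\log n)$ everywhere. Hence, whenever $n/N$ stays bounded,
$$\limsup_{n\to\infty}\Theta_{p,N}(\nu_n)\le B^{2p}. \tag{13}$$

(a) Fix a finite set $S\subset\mathbb A$, a radius $R$ and an integer $p$. There is $L\ge1$ such that the following holds for $\mathcal U$-almost all $n$. The arcs $I_n(\alpha,R)$, $\alpha\in S$, are disjoint, and
$$\Big\|\sum_{j\le p}\theta_j-\sum_{j>p}\theta_j\Big\|\le \frac Ln$$
whenever $\theta_j\in I_n(\alpha_j,R)$ for elements $\alpha_j\in S$ with $\sum_{j\le p}\alpha_j=\sum_{j>p}\alpha_j$.

A sum of $p$ elements of $S$ takes at most $(p+1)^{|S|}$ values. With $N=\lfloor n/L\rfloor$, the Cauchy–Schwarz inequality gives
$$\Theta_{p,N}(\nu_n)\ge\frac1{2(p+1)^{|S|}}\Big(\sum_{\alpha\in S}\nu_n(I_n(\alpha,R))\Big)^{2p}.$$
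By (13), $\sum_{\alpha\in S} m_R(\alpha)\le B\,(2(p+1)^{|S|})^{1/(2p)}$. It remains to let $p\to\infty$ and then $R\to\infty$.

(b) Partition $\mathbb T$ into $N$ arcs $J$ of equal length, and let
$$E_n=\sum_J\nu_n'(J)^2,\qquad \eta_n=\max_J\nu'_n(J).$$
By hypothesis, $\lim_{\mathcal U}\eta_n\le\eta$. The decay of the Fejér kernel and the Cauchy–Schwarz inequality give, with an absolute constant $C$,
$$\frac1N\sum_{t=1}^N|\widehat{\nu_n'}(t)|^2\le4\,\Theta_{1,2N}(\nu_n')\le CE_n. \tag{14}$$

Let $N'=\lfloor N/(2\pi p)\rfloor$. In the integral defining $\Theta_{p,N'}(\nu'_n)$, we keep only the points for which $\theta_1,\dots,\theta_p$ lie in distinct arcs and $\theta_{p+1},\dots,\theta_{2p}$ lie in the same arcs in some order. At these points the kernel is at least $1/2$. Choosing the arcs one at a time, we get
$$\Theta_{p,N'}(\nu_n')\ge\frac{p!}2\sum_{J_1,\dots,J_p\text{ distinct}}\ \prod_{j=1}^p\nu_n'(J_j)^2\ge\frac{p!}2\,(E_n-p\eta_n^2)_+^p.$$
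By monotonicity and (13),
$$\lim_{\mathcal U}E_n\le p\eta^2+B^2(2/p!)^{1/p}.$$
We choose $p$ large and then $\eta$ small, so that the right-hand side is at most $\varepsilon^2/C$. Then (14) and the Cauchy–Schwarz inequality give the result. $\square$
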